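\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\pl}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Xb}{\overline{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\dvol}{d\mathrm{vol}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Continuation of the resolvent]{A short proof of the continuation of the resolvent\\
on geometrically finite hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
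We give a short and elementary proof of the theorem of Guillarmou and Mazzeo that the resolvent
of the Laplacian on a geometrically finite hyperbolic manifold continues meromorphically to $\cc$,
with poles of finite rank, on weighted $L^2$ spaces. Cusps of any rank and holonomy are treated by
Poisson summation, and the parametrix needs no correction terms.
\end{abstract}
\maketitle

\section{Introduction}
The $L^2$ spectrum of the Laplacian $\Delta_X$ on a geometrically finite hyperbolic manifold
$X=\Gamma\backslash\hh^{n+1}$ was described by Lax and Phillips \cite{LP}. The continuation of the
resolvent $R_X(s)=(\Delta_X-s(n-s))^{-1}$ across the continuous spectrum was then obtained in
stages. For manifolds without cusps it is due to Mazzeo-Melrose \cite{MM} and Guillop\'e-Zworski
\cite{GZ2}. Guillarmou \cite{Gu1} showed that the behaviour at the points of $\frac n2-\frac12\nn$
is governed by the evenness of the metric, and Vasy \cite{Va} found a different approach to even
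metrics, later simplified by Zworski \cite{Zw}. Surfaces with cusps were treated in \cite{Gp,GZ1},
three-manifolds by Froese-Hislop-Perry \cite{FHP}, and rational cusps in all dimensions by
Guillarmou \cite{Gu2}. For general geometrically finite groups, Bunke and Olbrich \cite{BO}
continued the scattering operator.

The general case for the resolvent was settled by Guillarmou and Mazzeo \cite{GM}. They decompose
the flat cross-section of a cusp into infinitely many Fourier-Bessel components, whose thresholds
accumulate at $0$ when the holonomy is irrational, and estimate these components uniformly. They
then prove boundary regularity for the model resolvent by a parametrix construction which uses
results of \cite{MM,Ma}. A second parametrix is built on $X$. Both parametrices are corrected order
by order at the boundary, as in \cite{GZ2}, and one has to check that the corrections create no poles
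of infinite rank. Borthwick and Guillarmou \cite{BG} gave a quantitative version of this scheme in
order to count resonances. We know of no other proof.

Our purpose is to prove the same result, \cite[Theorems 1.1 and 6.1]{GM}, more simply. Let
$\Omega_\Gamma\subset S^n$ be the domain of discontinuity of $\Gamma$, let
$\Xb=\Gamma\backslash(\hh^{n+1}\cup\Omega_\Gamma)$, and let $\rho$ be a boundary defining function
on $\Xb$. We call a meromorphic family of operators \emph{finitely meromorphic} if the coefficients
of its polar parts have finite rank.

\begin{theo}[Guillarmou-Mazzeo]\label{th1}
Let $X=\Gamma\backslash\hh^{n+1}$ be a geometrically finite hyperbolic manifold. The resolvent
$R_X(s)$, defined on $L^2(X)$ when $\re s>n/2$ and $s(n-s)\notin{\rm spec}(\Delta_X)$, extends to
$\cc$ as a finitely meromorphic family of continuous maps $\calC_0^\infty(X)\to\calC^\infty(X)$.
For every $N>0$ and $\psi\in\calC_0^\infty(\Xb)$,
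\[
\psi R_X(s)\psi:\rho^NL^2(X)\to\rho^{-N}L^2(X)
\]
is a finitely meromorphic family of bounded operators in $\Pi_N:=\{\re s>n/2-N\}$.
\end{theo}

Cusps of every rank $1\leq k\leq n$ are allowed. We do not revisit the finer asymptotics and the
scattering theory of \cite[\S\S 7--8]{GM}.

\subsection{An outline of the proof}
The argument rests on two observations. The first is that the resolvent of a model cusp
$G\backslash\hh^{n+1}$ is the Mellin transform of the theta function
\[
\theta(t;y,y')=\sum_{\gamma\in G}e^{-t|y-\gamma y'|^2}
\]
multiplied by an entire function. Taylor's formula and Poisson summation show that, as $t\to0$,
$\theta$ has an expansion whose coefficients are \emph{polynomials} in $y,y'$. Splitting the Mellin
integral at $t=1$, as Riemann did for $\zeta(s)$, then gives at once the continuation, the finite
rank of the poles and the regularity at the boundary. The trivial group is included, so
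$\hh^{n+1}$ needs no separate treatment.

The second is that the obvious parametrix $Q(s)$, patched together from model resolvents, is already
good enough. Its error $K(s)$ vanishes at the boundary only like $\rho^{s+2}$. We do not improve
this. Instead we note that $T(s)=\rho^{-s-2}K(s)\rho^{s+2}$ continues as a compact operator on a
fixed space of functions of class $\calC^M$ in $\rho^2$ and the boundary variables. This follows by
integrating by parts $M$ times, with an identity which has no denominators and so creates no poles
at $\frac n2-\nn$. The continuation of the resolvent is then
\[
R_X=Q-Q\rho^{s+2}\,(1+T)^{-1}\,\rho^{-s-2}K .
\]

Several ingredients are borrowed. The parametrix $Q$ is essentially the first step of
\cite{GZ2,GM}. The use of $\rho^2$ as a coordinate, with the weights $\rho^{s}$ and $\rho^{s+2}$, is
taken from Vasy's method \cite{Va,Zw}, although we need none of its microlocal estimates. The method
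of images is a known route to the continuation for two-dimensional cusps, see \cite{Gp,DFP}, and it
is used in \cite[\S7]{GM} within its half-plane of convergence. Our Taylor expansion plays the part
of the observation in \cite{GM} that high spherical harmonics contribute little at low frequency, and
finite decompositions into characters of the holonomy also occur in \cite[\S3.6]{BO}. Expressing
hyperbolic Green functions through Bessel heat kernels is familiar in probability, see for instance
\cite{BBM}. The form of the Bessel heat kernel used here, and the shift of its index under
differentiation, appear in Epstein-Mazzeo \cite{EM}.

\subsection{Organization of the paper}
The geometry is recalled in \S\ref{geom}. We expand the theta function in \S\ref{sectheta}, continue
the model resolvents in \S\ref{secmodel} and prove Theorem \ref{th1} in \S\ref{secglobal}. The appendix
lists the facts about Bessel functions that we need. Apart from textbook analysis, we quote only the
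structure of the ends of $X$, the formula for the Green function of $\hh^{n+1}$ and the meromorphic
Fredholm theorem.

\section{Geometry of geometrically finite quotients}\label{geom}
Write $\hh^{n+1}=(0,\infty)_x\times\rr^n_y$ and $\mu:=x^2$. The volume form and the Laplacian are
\begin{equation}\label{lap}
\dvol=\frac{dx\,dy}{x^{n+1}}=\frac{d\mu\,dy}{2\mu^{n/2+1}},\qquad
\Delta=\mu\big(-4\mu\pl_\mu^2+(2n-4)\pl_\mu+\Delta_y\big),
\end{equation}
where $\Delta_y=-\sum\pl_{y_j}^2$. Let $G$ be a discrete group of isometries of $\rr^n$ which acts
freely. Acting on $\hh^{n+1}$ through the variable $y$, it is either trivial or an elementary
parabolic group fixing $\infty$. With $F:=G\backslash\rr^n$, we call
\[
X_G:=(0,\infty)\times F\ \subset\ \Xb_G:=[0,\infty)\times F
\]
a \emph{model}. By Bieberbach's theorem \cite[\S2.2]{Bow}, there are Euclidean coordinates
$y=(u,z)\in\rr^{n-k}\times\rr^k$, with $0\leq k\leq n$, such that $G$ preserves $\{u=0\}$ and has a
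subgroup $G'$ of finite index consisting of the maps
\begin{equation}\label{screw}
(u,z)\mapsto(A_vu,z+v),\qquad v\in\Lambda .
\end{equation}
Here $\Lambda$ is a lattice in $\rr^k$ and $v\mapsto A_v\in{\rm O}(n-k)$ is a homomorphism. If
$k\geq1$, a set $\{x^2+|u|^2\geq c\}\subset\Xb_G$ with $c>0$ is a \emph{standard cusp region} of
rank $k$. Its frontier is compact.

A discrete torsion-free group $\Gamma$ is \emph{geometrically finite} if $\Xb$ is the union of a
compact set and finitely many disjoint standard cusp regions \cite{Bow}. Take the interiors of these
regions, and cover the remaining compact set by finitely many relatively compact open sets which lift
to the closed half-space. This gives a finite open cover $\{\calU_i\}$ of $\Xb$ in which each
$\calU_i$ is identified isometrically with an open subset of a model $\Xb_{G_i}$. We write $x_i$ for
the function $x$ on $\calU_i$.

\emph{From now on, differentiability up to the boundary refers to the coordinates $(\mu,y)$.} This is
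consistent on overlaps. Indeed, an isometry of $\hh^{n+1}$ is either a Euclidean similarity or the
inversion
\[
(\mu,y)\mapsto\Big(\frac{\mu}{(\mu+|y|^2)^2},\frac{y}{\mu+|y|^2}\Big)
\]
composed on both sides with similarities. Wherever it is finite, such a map is smooth in $(\mu,y)$
and multiplies $x$ by a smooth positive function. For a compact subset $S$ of $\Xb$ or $\Xb_G$, let
$\calC^m_S$ be the Banach space of $\calC^m$ functions supported in $S$. The inclusion
$\calC^{m+1}_S\subset\calC^m_S$ is compact by the Arzel\`a-Ascoli theorem.

Fix a smooth partition of unity $\{\chi_i\}$ subordinate to $\{\calU_i\}$, and functions
$\hat\chi_i\in\calC^\infty(\Xb)$ supported in $\calU_i$ and equal to $1$ near $\supp\chi_i$. Outside
a compact set, each point of $\Xb$ lies in only one $\calU_i$, so the $\hat\chi_i$ take only the
values $0$ and $1$ there. Hence $\supp d\hat\chi_i$ is a compact subset of $\calU_i$, disjoint from
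$\supp\chi_i$. Finally we take $\rho:=\sum_i\chi_ix_i$, so that $\rho/x_i$ is smooth and positive on
$\calU_i$. Theorem \ref{th1} does not depend on this choice, since any two defining functions are
comparable on $\supp\psi$.

\section{The theta function of an elementary parabolic group}\label{sectheta}
Let $G$, $F$ and $k$ be as above, and let $d_F$ be the distance on $F$. For $t>0$ the function
$\theta(t;y,y')=\sum_{\gamma\in G}e^{-t|y-\gamma y'|^2}$ is $G$-invariant in each variable, so it
descends to $F\times F$. An estimate \emph{in $\calC^\infty$} is one which holds for each derivative,
uniformly on compact sets.

\begin{lem}\label{theta}
There are polynomials $p_j(y,y')$, $G$-invariant in each variable, such that for every $J\in\nn$
\begin{equation}\label{small}
\theta(t)=\sum_{0\leq j<J}t^{j-k/2}p_j+\calO(t^{J-k/2})
\quad\text{in }\calC^\infty(\rr^n\times\rr^n),\quad 0<t\leq1 .
\end{equation}
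For $t\geq1$ and each multi-index $\alpha$ we have, uniformly on compact sets,
\begin{equation}\label{large}
|\pl^\alpha_{y,y'}\theta(t;y,y')|\leq C_\alpha t^{|\alpha|/2}e^{-t\,d_F(y,y')^2/2}.
\end{equation}
\end{lem}

\begin{proof}
For all $t>0$,
\begin{equation}\label{gauss}
|\pl_\zeta^\alpha e^{-t|\zeta|^2}|\leq C_\alpha t^{|\alpha|/2}e^{-t|\zeta|^2/2}.
\end{equation}
This gives \eqref{large}, because $\theta(t/2)\leq e^{-(t-1)d_F^2/2}\,\theta(1/2)$ when $t\geq1$.

In \eqref{small}, the invariance of the $p_j$ follows from the uniqueness of asymptotic expansions.
Also $\theta_G(t;y,y')=\sum_{g\in G'\backslash G}\theta_{G'}(t;y,gy')$, a finite sum in which each $g$
is affine. We may therefore assume that $G=G'$, and then by \eqref{screw}
\[
\theta(t)=\sum_{v\in\Lambda}e^{-t|u-A_vu'|^2}e^{-t|z-z'-v|^2}.
\]
Since ${\rm O}(n-k)$ is compact, Taylor's formula gives
\[
e^{-t|u-A_vu'|^2}=\sum_{j<J}\frac{(-t)^j}{j!}|u-A_vu'|^{2j}+\calO(t^J)
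\]
in $\calC^\infty$, uniformly in $v$. By \eqref{gauss} and the bound
$\sum_ve^{-t|\zeta-v|^2/2}=\calO(t^{-k/2})$, the remainder contributes $\calO(t^{J-k/2})$ to
$\theta$ in $\calC^\infty$.

The $A_v$ are commuting orthogonal matrices, so they are simultaneously diagonalizable over $\cc$.
Hence $|u-A_vu'|^{2j}$ is a \emph{finite} sum of terms $b(u,u')e^{2\pi i\langle a,v\rangle}$, where the
polynomial $b$ and the vector $a\in\rr^k$ do not depend on $v$. If $\Lambda^*$ is the dual lattice,
Poisson summation gives
\[
\sum_{v\in\Lambda}e^{2\pi i\langle a,v\rangle}e^{-t|z-z'-v|^2}
=\frac{(\pi/t)^{k/2}}{{\rm vol}(\rr^k/\Lambda)}\sum_{\xi\in a+\Lambda^*}
e^{-\pi^2|\xi|^2/t}e^{2\pi i\langle\xi,z-z'\rangle}.
\]
The terms with $\xi\neq0$ sum to $\calO(t^\infty)$ in $\calC^\infty$. The term $\xi=0$, if present, is
a constant multiple of $t^{-k/2}$. This proves \eqref{small}.
\end{proof}

\begin{remark}
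For an irrational cusp, the nonzero frequencies $\xi$ come arbitrarily close to $0$ as $J\to\infty$.
These are the small thresholds of \cite{GM}. For fixed $J$ only finitely many $a$ occur, so they
affect nothing but the constant in \eqref{small}.
\end{remark}

\section{The resolvent when the group is trivial or elementary parabolic}\label{secmodel}
We write $w=(x,y)$, $w'=(x',y')$ and $\la:=s-n/2$.

\subsection{An integral formula}
For real $s>n/2$, the Green function of $\hh^{n+1}$ is the positive, locally integrable kernel
\begin{equation}\label{green}
R_{\hh^{n+1}}(s;w,w')=\frac1{2\pi^{n/2}}\sum_{j=0}^\infty
\frac{\Gamma(s+2j)}{j!\,\Gamma(\la+j+1)}\Big(\frac{xx'}{D}\Big)^{s+2j},
\end{equation}
where $D=\mu+\mu'+|y-y'|^2=2xx'\cosh d(w,w')$; see \cite[Lemma 2.1]{GZ2} or \cite[\S3.1]{BG}. For
$\nu\in\cc$ set
\[
\Phi_\nu(\zeta):=\sum_{j=0}^\infty\frac{\zeta^j}{j!\,\Gamma(\nu+j+1)},\qquad
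E_\nu(t;w,w'):=\frac{\Phi_\nu(t^2\mu\mu')\,e^{-t(\mu+\mu')}\,\theta(t;y,y')}{2\pi^{n/2}} .
\]
Insert $\Gamma(s+2j)D^{-s-2j}=\int_0^\infty t^{s+2j-1}e^{-tD}dt$ in \eqref{green} and sum over $G$.
All terms are positive, so
\begin{equation}\label{mellin}
R_G(s;w,w'):=\sum_{\gamma\in G}R_{\hh^{n+1}}(s;w,\gamma w')
=\int_0^\infty(txx')^sE_\la(t;w,w')\,\frac{dt}{t}.
\end{equation}

For every real $s>n/2$, this symmetric kernel defines a bounded operator $R_G(s)$ on $L^2(X_G)$. This
is Schur's test with the function $x^{n/2}$: by unfolding, and by invariance under translations and
dilations,
\[
\int_{X_G}R_G(s;w,w')\,x'^{\,n/2}\,\dvol(w')
=\int_{\hh^{n+1}}R_{\hh^{n+1}}(s;w,w')\,x'^{\,n/2}\,\dvol(w')=C_sx^{n/2}.
\]
To see that $C_s<\infty$, take $w=(1,0)$. Away from $w$ the kernel \eqref{green} is
$\calO((x'/D)^s)$, and integration in $y'$ leaves $\int_0^\infty(x'/(1+x'^2))^{\la}\,dx'/x'<\infty$.

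For $f\in\calC_0^\infty(X_G)$, the function $g=R_G(s)f\in L^2$ solves $(\Delta-s(n-s))g=f$ in
distributions. The Laplacian of a complete manifold is nonnegative and essentially self-adjoint, so
$R_G(s)$ is the $L^2$ resolvent when $s>n$.

\subsection{Continuation on two spaces of data}
We apply $R_G(s)$ to functions in a weighted $L^2$ space, and also to functions of the form
$x^{s+2}f$ with $f$ differentiable in $(\mu,y)$.

\begin{prop}\label{model}
Let $N>0$, let $M\geq N$ be an integer, let $\phi,\chi\in\calC_0^\infty(\Xb_G)$ and let
$S\subset\Xb_G$ be compact. For real $s>n$, let $W(s)$ be either of the operators
\begin{align*}
{\rm (I)}\quad&\phi\,x^{-s}R_G(s)\chi&&\text{acting on }\calY=x^NL^2(X_G),\\
{\rm (II)}\quad&\phi\,x^{-s}R_G(s)\chi\,x^{s+2}&&\text{acting on }\calY=\calC^M_S .
\end{align*}
Then the following families of bounded operators extend finitely meromorphically to $\Pi_N$:
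\begin{enumerate}
\item[(a)] $x^sW(s):\calY\to x^{-N}L^2(X_G)$;
\item[(b)] $W(s):\calY\to\calC^m_{\supp\phi}$ for every $m$, if $\supp\phi\cap\supp\chi=\emptyset$.
\end{enumerate}
The poles are simple and lie in $k/2-\nn_0$, and the rank of each residue is bounded independently of
$\phi$ and $\chi$.
\end{prop}

\begin{proof}
All estimates below are locally uniform in $s\in\Pi_N$. We shall use that $x^{s+N}$ is a holomorphic
function of $s\in\Pi_N$ with values in $L^2(\dvol)$ of any compact subset of $\Xb_G$. In particular,
$\phi x^s:L^\infty\to x^{-N}L^2$ is bounded and holomorphic in $\Pi_N$.

\smallskip\noindent\emph{Step 1: a common form for the two cases.} We claim that, for $s>n$,
\begin{equation}\label{common}
W(s)f(w)=\phi(w)\sum_{\ell=0}^q\int_0^\infty t^{s+\ell-1}
\int_{X_G}E_{\la+q}(t;w,w')\,h_\ell(w')\,d\mu'dy'\,dt,
\end{equation}
where each map $f\mapsto h_\ell$ is bounded from $\calY$ to $L^1(\supp\chi,d\mu\,dy)$ and holomorphic
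in all of $\Pi_N$. In case (I) this is \eqref{mellin}, with $q=0$ and
$h_0\,d\mu\,dy=x^s\chi f\,\dvol$, and the bound on $h_0$ is the Cauchy-Schwarz inequality.

In case (II), \eqref{lap} and \eqref{mellin} give
\[
W(s)f(w)=\frac{\phi(w)}2\int_0^\infty t^{s-1}\int_{X_G}
\mu'^{\,\la}E_\la(t;w,w')\,(\chi f)(w')\,d\mu'dy'\,dt .
\]
By \eqref{shift},
\[
\mu'^{\,\la}\Phi_\la(t^2\mu\mu')=\pl_{\mu'}^M\big(\mu'^{\,\la+M}\Phi_{\la+M}(t^2\mu\mu')\big).
\]
Integrate by parts $M$ times in $\mu'$, at fixed $t$. There are no boundary terms, since $\la>0$. The
derivatives fall on $e^{-t\mu'}\chi f$, so the inner integrand becomes
$\mu'^{\,\la+M}E_{\la+M}\cdot(t-\pl_{\mu'})^M(\chi f)$. This is \eqref{common} with $q=M$ and
\[
h_\ell=\frac12\binom M\ell\mu^{\la+M}(-\pl_\mu)^{M-\ell}(\chi f).
\]
The claim about $h_\ell$ holds because $\re\la+M>0$ in $\Pi_N$.

We now split the integrals in \eqref{common} at $t=1$.

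\smallskip\noindent\emph{Step 2: the part $t\leq1$.} Multiply \eqref{small} by the Taylor expansion in
$t$ of the entire function $\Phi_\nu(t^2\mu\mu')e^{-t(\mu+\mu')}$. We obtain
\[
E_\nu(t)=\sum_{j<J}t^{j-k/2}e_j(\nu)+\calO(t^{J-k/2})\quad\text{in }\calC^\infty(\Xb_G\times\Xb_G),
\]
locally uniformly in $\nu$. Here $e_j(\nu)$ is a polynomial in $(\mu,y,\mu',y')$ whose degree is
bounded in terms of $j$ and whose coefficients are entire in $\nu$. Take $J\geq N$. Since $k\leq n$,
\[
\int_0^1t^{s+\ell-1}E_{\la+q}(t)\,dt=\sum_{j<J}\frac{e_j(\la+q)}{s+\ell+j-k/2}+H(s),
\]
with $H$ holomorphic from $\Pi_N$ to $\calC^\infty(\Xb_G\times\Xb_G)$. A smooth kernel maps
$L^1(\supp\chi)$ to $\calC^\infty$, and a polynomial kernel has rank bounded in terms of its degree.
So this part of $W(s)$ has all the stated properties, whatever the supports of $\phi$ and $\chi$. It
remains to show that the part $t\geq1$ is holomorphic in $\Pi_N$.

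\smallskip\noindent\emph{Step 3: the part $t\geq1$ in} (b). By \eqref{large}, \eqref{shift} and
\eqref{size}, each derivative of $E_\nu$ in $(\mu,y,\mu',y')$ is bounded on compact sets by
\[
Ct^C\exp\big(-t(x-x')^2-t\,d_F(y,y')^2/2\big),
\]
locally uniformly in $\nu$. If the supports are disjoint, this is $\calO(e^{-ct})$ on
$\supp\phi\times\supp\chi$ for some $c>0$. The integral over $t\geq1$ is therefore a smooth kernel
there, entire in $s$. This proves (b).

\smallskip\noindent\emph{Step 4: the part $t\geq1$ in} (a). It suffices to bound the operators with the
integrands replaced by their absolute values. They are then weakly holomorphic by the theorems of
Fubini and Morera, and hence holomorphic in norm.

In case (I), choose a real $\sigma$ with $n/2<\sigma<\re s+N$. Put $r=txx'$ and $\kappa=r/(1+r)$. On
$\supp\phi\times\supp\chi$ we have $xx'=(t^{-1}+xx')\kappa\leq C\kappa$. Since $\kappa\leq1$, the two
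bounds in \eqref{size} give
\[
(xx')^N|r^s\Phi_\la(r^2)|\leq C\kappa^{\re s+N}(1+r)^{\frac{n-1}2}e^{2r}
\leq C'r^\sigma\Phi_{\sigma-n/2}(r^2).
\]
Hence, by \eqref{mellin},
\[
(xx')^N\int_1^\infty\big|(txx')^sE_\la(t;w,w')\big|\,\frac{dt}t\leq C'R_G(\sigma;w,w').
\]
The right side is the kernel of a bounded operator on $L^2$, which is the bound required.

In case (II), put $\beta=\re\la+M>0$. Then $|E_{\la+M}|\leq CE_\beta$ by \eqref{size}, and
$|h_\ell|\leq C\mu^\beta\|f\|_{\calC^M}$. From \eqref{mass} and $\int_F\theta\,dy'=(\pi/t)^{n/2}$ we get
\[
\int_{X_G}E_\beta(t;w,w')\,\mu'^{\,\beta}\,d\mu'dy'=\tfrac12\,t^{-\beta-1-n/2}=\tfrac12\,t^{-\re s-M-1}.
\]
The part $t\geq1$ of \eqref{common} is therefore at most
$C|\phi(w)|\,\|f\|_{\calC^M}\int_1^\infty t^{-2}dt$. Since $\phi x^s\in x^{-N}L^2$, this proves (a).
\end{proof}

\section{Continuation of the resolvent on $X$}\label{secglobal}
We use the meromorphic Fredholm theorem \cite{RV}, \cite[Appendix C]{DZ} in the following form. Let
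$T(s)$ be a finitely meromorphic family of compact operators on a Banach space, with $s$ in a
connected open subset of $\cc$. If $1+T(s)$ is invertible at one point, then $(1+T(s))^{-1}$ is
finitely meromorphic.

\begin{theo}\label{mainth}
Let $X$ be geometrically finite, let $N>0$, and let $\psi$ be a bounded measurable function with compact
support in $\Xb$. Then $\psi R_X(s)\psi:\rho^NL^2(X)\to\rho^{-N}L^2(X)$ extends finitely
meromorphically to $\Pi_N$. The poles lie in a closed discrete subset of $\Pi_N$ independent of $\psi$.
At each pole, the order and the ranks of the polar coefficients are bounded independently of $\psi$.
\end{theo}

\begin{proof}
Let $S:=\bigcup_i\supp d\hat\chi_i$, a compact subset of $\Xb$. Multiplication by a bounded function
preserves the weighted spaces. We may therefore replace $\psi$ by a larger cutoff, and assume that
$\psi\in\calC_0^\infty(\Xb)$ and $\psi=1$ on $S$.

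For real $s>n$, transfer the model resolvents to the sets $\calU_i$ and put
\[
Q(s):=\sum_i\hat\chi_iR_{G_i}(s)\chi_i,\qquad K(s):=\sum_i[\Delta_X,\hat\chi_i]R_{G_i}(s)\chi_i .
\]
By the spectral theorem, the $L^2$ operator norms of $R_{G_i}(s)$ and $\nabla R_{G_i}(s)$ are
$\calO(s^{-2})$ and $\calO(s^{-1})$ as $s\to+\infty$. The functions $\Delta_X\hat\chi_i$ and
$|\nabla\hat\chi_i|$ are bounded, so there is $s_0>n$ such that $\|K(s)\|_{L^2\to L^2}<1$ for
$s>s_0$. Since $(\Delta_X-s(n-s))Q(s)=1+K(s)$ in distributions, essential self-adjointness gives
\begin{equation}\label{param}
Q(s)=R_X(s)(1+K(s))\quad\text{on }L^2(X),\qquad s>s_0 .
\end{equation}

We claim that the four families
\begin{align*}
\psi Q(s)\psi&:\rho^NL^2\to\rho^{-N}L^2,&
V(s):=\rho^{-s-2}K(s)\psi&:\rho^NL^2\to\calC^{M+1}_S,\\
\psi Q(s)\rho^{s+2}&:\calC^M_S\to\rho^{-N}L^2,&
T(s):=\rho^{-s-2}K(s)\rho^{s+2}&:\calC^M_S\to\calC^{M+1}_S
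\end{align*}
extend finitely meromorphically to $\Pi_N$, where $M\geq N$ is a fixed integer. We apply Proposition
\ref{model} in each $\calU_i$ with $\chi=\chi_i\psi$. The first line uses case (I). The second uses
case (II), because for $f\in\calC^M_S$
\[
\chi_i\,\rho^{s+2}f=\chi\,x_i^{s+2}\cdot\hat\chi_i(\rho/x_i)^{s+2}f,
\]
and $(\rho/x_i)^{\pm(s+2)}$ is smooth on $\calU_i$ and entire in $s$. For the two families on the
left, the claim is part (a) with $\phi=\psi\hat\chi_i$. For the other two, \eqref{lap} gives in
$\calU_i$
\[
P_i(s):=x_i^{-s-2}[\Delta_X,\hat\chi_i]\,x_i^s
=\frac{\Delta_X\hat\chi_i}{\mu}-4(\pl_\mu\hat\chi_i)(2\mu\pl_\mu+s)-2\nabla_y\hat\chi_i\cdot\nabla_y .
\]
This is a first order operator, affine in $s$, whose coefficients are smooth up to $\mu=0$ and
supported in $\supp d\hat\chi_i$. Choose $\phi_i\in\calC_0^\infty(\calU_i)$ equal to $1$ near
$\supp d\hat\chi_i$, with support disjoint from $\supp\chi_i$. Then
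\[
\rho^{-s-2}K(s)=\sum_i(x_i/\rho)^{s+2}P_i(s)\,\phi_i\,x_i^{-s}R_{G_i}(s)\chi_i ,
\]
and the claim for $V$ and $T$ is part (b) with $m=M+2$.

In particular, $T(s)$ is a finitely meromorphic family of compact operators on $\calC^M_S$. Let
$s>s_0$. Then $\rho^{s+2}\calC^M_S\subset L^2(X)$ and $(1+K(s))\rho^{s+2}=\rho^{s+2}(1+T(s))$. As
$1+K(s)$ is injective, so is $1+T(s)$, which is therefore invertible. By the meromorphic Fredholm
theorem, $(1+T(s))^{-1}$ is finitely meromorphic in $\Pi_N$.

Still for $s>s_0$, \eqref{param} yields $R_X\psi=Q\psi-R_X\rho^{s+2}V$ on $\rho^NL^2$ and
$R_X\rho^{s+2}=Q\rho^{s+2}(1+T)^{-1}$ on $\calC^M_S$. Hence
\begin{equation}\label{final}
\psi R_X(s)\psi=\psi Q(s)\psi-\big(\psi Q(s)\rho^{s+2}\big)\,(1+T(s))^{-1}\,V(s).
\end{equation}
The right side is finitely meromorphic in $\Pi_N$. By the identity theorem, it agrees with the left
side on the connected set $\{\re s>n/2,\ s(n-s)\notin{\rm spec}(\Delta_X)\}$.

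Finally, $T(s)$ does not depend on $\psi$. The other three families have at most simple poles, located
in $\frac12\mathbb{Z}$, with ranks bounded independently of $\psi$. A polar coefficient of a product is
a sum of products of Laurent coefficients, each containing a polar one, and the number of terms is
controlled by the orders of the poles. So \eqref{final} also gives the last two assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The weighted statement is contained in Theorem \ref{mainth}. The continuations for different $N$ and
$\psi$ are compatible, by the identity theorem. Let $N\to\infty$, and let $\psi$ equal $1$ on larger and
larger compact sets. The uniformity in $\psi$ shows that
$R_X(s):L^2_{\rm comp}(X)\to L^2_{\rm loc}(X)$ is finitely meromorphic in $\cc$. For
$f\in\calC_0^\infty(X)$, the identity $\Delta_X^mR_X(s)f=R_X(s)\Delta_X^mf$ persists by continuation.
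Interior elliptic estimates for $\Delta_X^m$ then show that $R_X(s)$ is meromorphic from
$\calC_0^\infty(X)$ to $H^{2m}_{\rm loc}(X)$ for every $m$, hence to $\calC^\infty(X)$, with the same
polar parts.
\end{proof}

\appendix
\section{Bessel functions}
The function $\Phi_\nu(\zeta)$ is entire in $(\nu,\zeta)$, and $\Phi_\nu(r^2)=r^{-\nu}I_\nu(2r)$.
Differentiating its series term by term gives, for $\mu>0$ and any constant $c$,
\begin{equation}\label{shift}
\Phi_\nu'=\Phi_{\nu+1},\qquad \pl_\mu\big(\mu^{\nu+1}\Phi_{\nu+1}(c\mu)\big)=\mu^\nu\Phi_\nu(c\mu).
\end{equation}
Integrating term by term gives, for $\beta>0$,
\begin{equation}\label{mass}
\int_0^\infty\Phi_\beta(t^2\mu\mu')\,e^{-t(\mu+\mu')}\mu'^{\,\beta}\,d\mu'
=e^{-t\mu}\sum_{j=0}^\infty\frac{(t^2\mu)^j}{j!}\,t^{-\beta-j-1}=t^{-\beta-1}.
\end{equation}
Lastly, for $r\geq0$ and with positive constants locally uniform in $\nu$,
\begin{equation}\label{size}
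\begin{aligned}
|\Phi_\nu(r^2)|&\leq C(1+r)^{-\re\nu-1/2}e^{2r}&&\text{for }\nu\in\cc,\\
\Phi_\nu(r^2)&\geq c\,(1+r)^{-\nu-1/2}e^{2r}&&\text{for }\nu>0 .
\end{aligned}
\end{equation}
When $\re\nu>0$, both bounds follow from Poisson's integral \cite[9.6.18]{AS},
\[
\Phi_\nu(r^2)=\frac{e^{2r}}{\sqrt\pi\,\Gamma(\nu+\frac12)}\int_0^2\big(a(2-a)\big)^{\nu-1/2}e^{-2ra}\,da .
\]
The upper bound extends to all $\nu$ by the recurrence
$\Phi_\nu(\zeta)=(\nu+1)\Phi_{\nu+1}(\zeta)+\zeta\,\Phi_{\nu+2}(\zeta)$.

\end{document}
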